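\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\kv}{k_{\rm vol}}

\begin{document}

\title[Stress concentration between soft inclusions]{Stress concentration between nearly touching soft inclusions: sharp dependence on the gap and on both moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two convex elastic inclusions at distance $\eps$ in a three-dimensional isotropic solid. Their shear modulus is at most that of the matrix, and their bulk modulus is arbitrary. For all smooth shapes with nondegenerate contact, the largest possible stress has order $(\eps|\log\eps|)^{-1}$ and the largest possible displacement gradient has order $(\eps^{3/2}|\log\eps|)^{-1}$. The second rate exceeds the rigid rate by the factor $\eps^{-1/2}$. We characterize the materials that attain these rates. They behave like fluids, and the singularity comes from a pressure difference that bends the ligament.

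For mirror-symmetric inclusions with umbilic contact, such as two equal balls, we determine the maximal stress and the maximal gradient up to constants for all values of the gap and of the two moduli in this range. The formulas contain two material lengths, the shear modulus ratio and its cube root.
\end{abstract}

\maketitle

\section{Introduction and main results}

Two elastic inclusions lie at distance $\eps$ in a three-dimensional body whose outer boundary is displaced. When the moduli are fixed, the stress stays bounded as the gap closes \cite{LV00,LN03}. Li and Vogelius \cite[p.~94, problem~(b)]{LV00} asked how a bound of this kind degenerates with the coefficients. In isotropic elasticity the question involves three parameters: the gap, the shear modulus ratio and the bulk modulus ratio.

We consider all inclusions that are no stiffer in shear than the matrix. Theorem~\ref{thm:general} finds the worst such materials, and the resulting rates, for general convex shapes. Theorem~\ref{thm:law} gives the complete dependence on the three parameters for reflected inclusions.

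\subsection{Background and motivation}

The problem goes back to the computations of Babu\v ska et al.\ \cite{BASL99} on fiber composites. For two conducting disks it is solved in \cite{AKLLL07,DL19}. The survey \cite{DY26} describes the later development.

In three-dimensional elasticity, sharp rates are known for two extreme materials. Between rigid inclusions the stress and the gradient have order $(\eps|\log\eps|)^{-1}$ \cite{BLL17,L21}. For reflected cavities of revolution, Li and Zhang \cite{LZ} extended the scalar theory of Dong, Li, and Yang \cite{DLY25} and found the rate $\eps^{-\beta_\nu}$, where $\nu\in(-1,1/2)$ is Poisson's ratio of the matrix and
\begin{equation}\label{eq:beta}
 \beta_\nu=1-\frac{q_*}2,\qquad
 q_*=\min\Bigl\{\sqrt{2-2\nu},\ \sqrt{7-\nu-\sqrt{\nu^2-30\nu+33}}\Bigr\}.
\end{equation}
They also proved that this rate survives in the interior of the ligament when both modulus ratios are $O(\eps^4)$. At fixed moduli their bound diverges as the gap closes, so it does not connect with the estimate of Li and Nirenberg \cite{LN03}. The convergence theorems of \cite{AKKL13,FJ24} allow the two moduli to vary separately, but they concern energy norms and separated inclusions.

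Rubber and liquids belong to neither extreme. Their shear modulus is small and their bulk modulus is not. Two such inclusions can hold different pressures, and the ligament is then a thin wall under a transverse load. The amplification of loads by thin ligaments is familiar in planar elasticity \cite{MD92}. Here the load is itself unknown, because the deflection of the wall changes the two volumes.

\subsection{The largest rates for general inclusions}

Let $\Omega\subset\bR^3$ be a bounded $C^\infty$ domain, and write $x=(x',z)$. Let $D_\pm^0\Subset\Omega$ be convex $C^\infty$ domains in $\{\pm z>0\}$ whose closures meet only at the origin. Set
\[
 D_\pm=D^0_\pm\pm\tfrac12\eps e_3,\qquad D=D_+\cup D_-,\qquad M=\Omega\setminus\overline D .
\]
Near the origin the two faces $\Sigma_\pm$ are graphs $z=f_\pm(x')$. We assume that the gap width $\delta=f_+-f_-$ has a positive definite Hessian at $0$.

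Let $e(u)$ be the strain and $e^\circ(u)$ its trace-free part. The stress is $\sigma=2\mu e^\circ(u)+K(\Div u)I$ in $M$. In $D$ it is given by the same formula with moduli $\mu_1,K_1$. The transmission problem is
\[
 \Div\sigma=0\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega .
\]
We fix $\mu,K>0$ and allow all ratios
\[
 0<k=\mu_1/\mu\le1,\qquad 0<\kv=K_1/K<\infty .
\]
The quantities to be determined are
\[
 \mathcal S=\sup_{\|\varphi\|_{C^2}\le1}\|\sigma\|_{L^\infty(\Omega)},\qquad
 \mathcal G=\sup_{\|\varphi\|_{C^2}\le1}\|\nabla u\|_{L^\infty(\Omega)} .
\]
Define two lengths and an effective pressure by
\[
 \ell_1=\sqrt\eps+k,\qquad \ell_3=\sqrt\eps+k^{1/3},\qquad
 \Pi=\frac{\kv}{1+\kv\log(2+1/\ell_3)} .
\]
Throughout, $\eps$ is sufficiently small. Constants, including those implicit in $\asymp$, depend on $\Omega$, $D^0_\pm$, $\mu$ and $K$. They are independent of $\eps$, $k$ and $\kv$.

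\begin{theorem}[General convex inclusions]\label{thm:general}
There is $\alpha\in(0,1/4)$ with the following properties.

\emph{(i) Upper bounds.} With $\Xi=\ell_1^\alpha+\Pi(\ell_1/\ell_3)^\alpha$,
\begin{equation}\label{eq:upper}
 \mathcal S\le\frac{C\,\Xi}{\ell_1^2},\qquad \mathcal G\le\frac{C\,\Xi}{(\ell_1\ell_3)^{3/2}} .
\end{equation}
In particular, for all admissible moduli,
\begin{equation}\label{eq:universal}
 \mathcal S\le\frac{C}{\eps|\log\eps|},\qquad \mathcal G\le\frac{C}{\eps^{3/2}|\log\eps|}.
\end{equation}

\emph{(ii) Sharp rates.} Fix $A>0$. If $k\le A\eps^{3/2}$ and $\kv\ge\eps^{\alpha/4}$, then $\mathcal S\asymp\Pi\eps^{-1}$ and $\mathcal G\asymp\Pi\eps^{-3/2}$. The constants and the admissible gaps now also depend on $A$.

\emph{(iii) Extremal materials.} Along a family with $\eps\to0$, either bound in \eqref{eq:universal} is attained up to a constant if and only if $k=O(\eps^{3/2})$ and $\kv^{-1}=O(|\log\eps|)$.
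\end{theorem}

Thus a fluid-like inclusion concentrates stress as strongly as a rigid one, and its displacement gradient is larger by the factor $\eps^{-1/2}$. Neither rate depends on the curvatures or on Poisson's ratio.

\subsection{The complete law for reflected inclusions}

Put $\mathsf R=\operatorname{diag}(1,1,-1)$. We call the geometry \emph{reflected} if $\mathsf R\Omega=\Omega$, $\mathsf RD_+^0=D_-^0$, and the Hessian of $\delta$ at $0$ is a multiple of the identity. This includes two equal balls and the geometry of \cite{LZ} with smooth boundaries.

\begin{theorem}[Gap, shear modulus and bulk modulus]\label{thm:law}
In the reflected geometry, for all $0<k\le1$ and $0<\kv<\infty$,
\begin{equation}\label{eq:law}
 \mathcal S\asymp\frac1{(\eps+k^2)^{\beta_\nu}}+\frac{\Pi}{\eps+k^{2/3}},\qquad
 \mathcal G\asymp\frac1{(\eps+k^2)^{\beta_\nu}}+\frac{\Pi}{\eps^{3/2}+k}.
\end{equation}
\end{theorem}

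If $\kv=O(k)$, the second terms are bounded. The cavity rate then persists exactly for $k=O(\sqrt\eps)$, compared with the sufficient condition $O(\eps^4)$ in \cite{LZ}. The two moduli play different roles, however. When $k\le\eps^{3/2}$, the gradient exceeds the cavity rate as soon as $\kv\gg\eps^{3/2-\beta_\nu}$.

\begin{remark}[The gap-independent constant]
In the reflected geometry, \eqref{eq:law} gives
\[
 \sup_\eps\mathcal G\asymp k^{-2\beta_\nu}+\frac{\kv}{k\,(1+\kv\log(2/k))}.
\]
This is the sharp form of the Li--Nirenberg constant asked for in \cite{LV00}. For general shapes, \eqref{eq:upper} gives $\mathcal G\le Ck^{-2+2\alpha/3}$. No exponent smaller than $2$ works for all matrices, since $\beta_\nu\to1$ as $\nu\to-1$.
\end{remark}

\begin{remark}[Scope]
For general shapes outside the range of Theorem~\ref{thm:general}(ii), we do not claim that \eqref{eq:upper} is sharp. The loads in our lower bounds may depend on the parameters. We do not treat $\mu_1>\mu$.
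\end{remark}

\subsection{Proof strategy}

At lateral distance $t$ from the axis, the ligament has thickness $t^2$. A unit displacement varying on this scale costs energy $kt$ in the inclusions. In the ligament it costs $t^2$ if it is horizontal and $t^4$ if it is vertical. The inclusions therefore control stretching below $t=k$ and bending below $t=k^{1/3}$. Above $\ell_3$, a unit pressure difference transfers a volume of order one at every dyadic scale. Summing these volumes produces the logarithm in $\Pi$.

Section~\ref{sec:local} proves local estimates that are uniform in the thickness and in both moduli. Section~\ref{sec:gradient} turns dyadic energies into a gradient bound. Section~\ref{sec:pressure} determines the pressure difference and proves Theorem~\ref{thm:general}. Sections~\ref{sec:decay} and~\ref{sec:lower} find the sharp decay of the remaining part of the solution and prove Theorem~\ref{thm:law}.

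Several devices come from the cavity analysis of Li and Zhang \cite{LZ}: the sectional balance laws, a cutoff and a tangential differentiation that respect Kirchhoff--Love fields, and the use of dual modes with unique continuation. We reprove what we need in the presence of the inclusions. Only their computation of the indicial roots is quoted. Splitting off finitely many unknown constants follows the treatment of perfect conductors in \cite{BLY09}.

\section{Local estimates in the ligament}\label{sec:local}

We first separate the mean pressures from the rest of the equation. The remaining system satisfies estimates that do not depend on $K_1$.

\subsection{Mean pressures and dyadic cells}

Normalize $\mu=1$, and write $\bC$ for the matrix tensor. Put $\vartheta=k/K_1$ and $V_\pm(\psi)=\int_{D_\pm}\Div\psi$. For a displacement $u$, set $g_\pm=V_\pm(u)/|D_\pm|$ and define $\varpi$ and $\tau$ in $D_\pm$ by
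\begin{equation}\label{eq:varpi}
 \Div u=\vartheta\varpi+g_\pm,\qquad \tau=2e^\circ(u)+\varpi I .
\end{equation}
Then $\varpi$ has mean zero on each inclusion. We set $\varpi=0$ in $M$. The form
\[
 a(u,\psi)=\int_M\bC e(u):e(\psi)+k\int_D\tau:e(\psi)
\]
is symmetric. For arbitrary constants $p_\pm$, we study solutions of
\begin{equation}\label{eq:system}
 a(u,\psi)=-p_+V_+(\psi)-p_-V_-(\psi)\qquad(\psi\in H^1_0(\Omega)).
\end{equation}
Equivalently $\Div\sigma=0$, where $\sigma=\bC e(u)$ in $M$ and $\sigma=k\tau+p_\pm I$ in $D_\pm$. The transmission problem is the case $p_\pm=K_1g_\pm$. We write $|p|=\max|p_\pm|$ and $|g|=\max|g_\pm|$.

In the reflected geometry, $u$ is \emph{even} or \emph{odd} if $\mathsf Ru(\mathsf Rx)=u(x)$ or $-u(x)$, respectively. Thus $u'=(u_1,u_2)$ is even in $z$ for an even field and odd in $z$ for an odd field.

We use three standard facts.

(F1) On a bounded Lipschitz domain, $\|v\|_{H^1}\le C(\|e^\circ(v)\|_{L^2}+\|v\|_{L^2})$ \cite{Dain}. The kernel of $e^\circ$ consists of the conformal Killing fields. Such a field is rigid if its strain vanishes on an open set, and it is zero if it vanishes on a piece of surface. By compactness, the corresponding variants of Korn's inequality hold.

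(F2) On such a domain, $\|\varpi-\overline\varpi\|_{L^2}\le C\|\nabla\varpi\|_{H^{-1}}$, where $\overline\varpi$ is the mean. Equivalently, the divergence has a bounded right inverse from mean-zero functions to $H^1_0$ \cite[Chapter~III]{Galdi}. In particular, $\Div\tau=0$ gives $\|\varpi-\overline\varpi\|_{L^2}\le C\|e(u)\|_{L^2}$.

(F3) The system $\Div\tau=0$ with \eqref{eq:varpi} satisfies the interior and Dirichlet Schauder estimates of \cite{ADN}, uniformly in $\vartheta$. Indeed, for $\vartheta\in[0,1]$ it is a compact family of Stokes-type systems. For $\vartheta\ge1$ one eliminates $\varpi$ and obtains $\Delta u+(\frac13+\vartheta^{-1})\nabla\Div u=0$.

Let $Q_t=\{|x'|<t,\ |z|<t\}$. Fix a small $r_0$, and let $G=M\cap Q_{2r_0}$ be the ligament. Let $s=2^{-j}r_0$ satisfy $s/2<\sqrt\eps\le s$. The \emph{scales} are $s,2s,\dots,r_0$ and $1$, and sums over $t$ run over them. The cells are
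\[
 A_s=Q_s,\qquad A_t=Q_t\setminus Q_{t/2}\quad(2s\le t\le r_0),\qquad A_1=\Omega\setminus Q_{r_0}.
\]
The enlarged cells $A_t^*$ are $Q_{2t}$ for $t\le2s$, $Q_{2t}\setminus Q_{t/4}$ for $4s\le t\le r_0$, and $\Omega\setminus Q_{r_0/4}$ for $t=1$. Fix $0\le\chi_1\le1$ in $C_c^\infty(Q_1)$, equal to one on $Q_{2/3}$ and independent of $z$ for $|z|\le2/3$. Put $\chi_t=\chi_1(\cdot/t)$.

Define a weighted norm and the energy size of $u$ by
\[
 \|F\|_E^2=\int_{E\cap M}|F|^2+k\int_{E\cap D}|F|^2,\qquad
 N(E)^2=\|e(u)\|_E^2+\|\varpi\|_E^2 .
\]
For a solution of \eqref{eq:system} put
\begin{equation}\label{eq:Nt}
 N_t=N(A_t^*)+\omega_t|p|+\sqrt k\,t^{3/2}|g|,\qquad \omega_t=\frac{t^{3/2}}{(k+t^3)^{1/2}} .
\end{equation}
For $t=1$ we add $\|u\|_{C^2(\partial\Omega)}$ to $N_t$.

Korn's inequality in $M\setminus Q_{r_0/4}$ controls the trace of $u$ on a fixed part of $\partial D_\pm$. By (F1),
\begin{equation}\label{eq:coercive}
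 \|e(u)\|_\Omega^2+k|g|^2\le C\bigl(a(u,u)+\|u\|_{H^{1/2}(\partial\Omega)}^2\bigr).
\end{equation}
For solutions, (F2) gives the same bound for $N(\Omega)^2$.

\subsection{Korn's inequality and a cutoff}

For $t\le r_0$, rescale a cell to unit size and replace $u$ by $t^{-1}u(t\,\cdot)$. With $h=t$, the rescaled ligament has thickness comparable to $h$, and all derivatives of the rescaled $f_\pm$ are $O(h)$. Let $E$ be a rescaled cell or enlarged cell, or a cylinder of size comparable to one centered on $z=0$ inside it. In this subsection $G$, $D$ and $\Sigma_\pm$ are intersected with $E$. Put
\begin{align*}
 [v]&=\|v'\|_{L^2(G)}+h\|v_3\|_{L^2(G)}+\sqrt k\|v\|_{L^2(D)},\\
 \tn v&=\|e(v)\|_E+\|v'\|_{L^2(G)}+\|\nabla'v'\|_{L^2(G)}+h\|v\|_{H^1(G)}+\sqrt k\|v\|_{H^1(D)} .
\end{align*}

\begin{lemma}[One rigid motion for three phases]\label{lem:korn}
For $v\in H^1(E)$ there is a rigid displacement $R$ with $\tn{v-R}\le C\|e(v)\|_E$. It is determined by six moments of $v$ over any chosen piece of $\Sigma_+$ of fixed size. Moreover,
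\begin{equation}\label{eq:korn2}
 \tn v\le C(\|e(v)\|_E+[v]),\qquad \|v\|_{L^2(\Sigma_\pm)}\le C(k+h^3)^{-1/2}\tn v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf e=\|e(v)\|_{L^2(G)}$. Apply Korn's inequality on columns of width $h$, and the discrete Poincar\'e inequality to their rotations. This gives the usual thin-plate inequality (compare \cite{KV85})
\begin{equation}\label{eq:thin}
 h\|v-R_0\|_{H^1(G)}\le C\mathsf e
\end{equation}
for a rigid $R_0$. Put $w=v-R_0$. On the surfaces of fixed relative height in $G$, the planar strain of $w'$ differs from the physical one by $O(h|\nabla w|)$. Planar Korn on these surfaces, and Poincar\'e's inequality across the thickness, allow us to change $R_0$ by a planar rigid motion so that also $\|w'\|_{L^2(G)}+\|\nabla'w'\|_{L^2(G)}\le C\mathsf e$. The trace inequality across the thickness then gives
\[
 h^{1/2}\|w'\|_{L^2(\Sigma_+)}+h^{3/2}\|w_3\|_{L^2(\Sigma_+)}\le C\mathsf e .
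\]

Fix a planar bump function $\zeta\ge0$. Choose $R$ so that, on $\Sigma_+$, the function $(v-R)_3$ is orthogonal to affine functions and $(v-R)'$ is orthogonal to planar rigid motions, for the measure $\zeta\,dx'$. Write $R-R_0=(\varrho(x')-z\nabla\mathsf l,\mathsf l(x'))$ with $\varrho$ planar rigid and $\mathsf l$ affine. The trace bound gives $h^{1/2}|\varrho|+h^{3/2}|\mathsf l|\le C\mathsf e$. So the estimates in $G$ hold for $V=v-R$.

Ordinary Korn gives $\|V\|_{H^1(D_+)}\le C\|e(v)\|_{L^2(D_+)}$. For $D_-$, use
\[
 V_3\big|_{f_-}^{f_+}=\int e_{33}\,dz,\qquad V_i\big|_{f_-}^{f_+}=\int(2e_{i3}-\partial_iV_3)\,dz\quad(i=1,2).
\]
After a lateral integration by parts, the six moments on $\Sigma_-$ are at most $C\sqrt h\,\mathsf e+Ch\|V_3\|_{L^2(\Sigma_+)}$. Korn's inequality in $D_-$ now proves the first assertion.

The first bound in \eqref{eq:korn2} follows since $\tn R\le C[R]$ for rigid $R$. For the second, take the trace once from $G$ and once from $D$.
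\end{proof}

If $v$ has compact support in a cylinder, we may place $\zeta$ outside it in a larger cylinder, and then $R=0$.

Let $\hat z$ be $z$ truncated at $\pm C_0h$, with $C_0$ so large that $\hat z=z$ in $G$. For a cutoff $\chi$ that is independent of $z$ in $G$, set
\[
 \mathcal Q_\chi v=\chi v-\hat z\,v_3\,(\nabla'\chi,0),\qquad \mathsf B=e(\mathcal Q_\chi v)-\chi e(v).
\]
This extends the cutoff of \cite[Appendix~A]{LZ} into the inclusions. In $G$, the terms $v_3\nabla'\chi$ cancel from the transverse shear strain. Hence, if $|\nabla\chi|\le C/d$ and $|\nabla^2\chi|\le C/d^2$ with $d\le1$,
\begin{equation}\label{eq:cutoff}
 \|\mathsf B\|_E\le Cd^{-2}[v]+Cd^{-1}h\|\nabla v_3\|_{\operatorname{supp}\nabla\chi}.
\end{equation}
The tensor $\mathsf B$ vanishes where $\chi$ is locally constant. In the original variables, $\hat z$ is truncated at $\pm C_0t^2$.

\subsection{Pointwise estimates}

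Put
\[
 b(t)=\frac{N_t}{(kt^3)^{1/2}},\qquad b_m(t)=\frac{N_t}{t^{3/2}(k+t^m)^{1/2}}\quad(m=1,3).
\]
We write $F\lesssim b$ if $|F|\le Cb$ and the same bound holds after any fixed number of derivatives, each multiplied by $t$. In $G$, only lateral derivatives at fixed relative height $(z-f_-)/\delta$ are allowed.

\begin{lemma}[Uniform local regularity]\label{lem:local}
Let $u$ solve \eqref{eq:system} and let $t\le r_0$. There is a rigid $R_t$ such that, on any part of $A_t^*$ at distance at least $ct$ from its boundary,
\begin{align*}
 t^{-1}(u-R_t),\ \nabla(u-R_t),\ \varpi&\lesssim b(t)&&\text{in }D,\\
 t^{-1}(u-R_t),\ \nabla(u-R_t)&\lesssim b_3(t)&&\text{in }G,\\
 e(u)\lesssim b_1(t),\qquad \sigma e_3&\lesssim(k+t)b_1(t)&&\text{in }G.
\end{align*}
If $u$ is even or odd, $R_t$ may be taken of the same parity. For even $u$, one may replace $b_3$ by $b_1$. For odd $u$, one has $e(u)\lesssim(k+t)b(t)$ in $G$.

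In $M\setminus Q_{r_0/3}$ we have $|u|+|\nabla u|\le CN_1$. Away from $\partial\Omega$ the same holds there for all derivatives.
\end{lemma}

\begin{proof}
Rescale, put $N=t^{-3/2}N_t$, and subtract the rigid motion of Lemma~\ref{lem:korn}. In the symmetric cases subtract its even or odd part. Then $\tn u+\|\varpi\|\le CN$. Away from the layer, (F3) applies. So we work on small cylinders $P_\rho=\{|x'-x_0'|<\rho,\ |z|<\rho\}$ with $\rho$ comparable to one.

\smallskip\noindent\emph{Flattening.}
Put $\mathsf a=\delta/h$, $x'=y$ and $z=f_-(y)+\mathsf a(y)\xi$. The layer becomes $0<\xi<h$. In all three phases define
\[
 U=(u'-\xi u_3\nabla\mathsf a,\ \mathsf a u_3).
\]
Computing $e(U)$ in the variables $(y,\xi)$, we find for $i,j\le2$ that
\begin{equation}\label{eq:flat}
\begin{gathered}
 e_{33}(U)=\mathsf a^2e_{33}(u),\qquad 2e_{i3}(U)=2\mathsf a\,e_{i3}(u)+\mathsf a\,\partial_if_-\,e_{33}(u),\\
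 e_{ij}(U)=e_{ij}(u)+(h+|\xi|)\,O\bigl(e(u)e_3,\nabla_yU_3,U_3\bigr).
\end{gathered}
\end{equation}
Here $O(\cdot)$ is a linear expression whose coefficients have bounded $y$-derivatives of all orders. Thus $e(u)=\mathsf A\,\mathsf JU$, where $\mathsf A$ has such coefficients and
\[
 \mathsf JU=\bigl(e(U),\ (h+|\xi|)\nabla_yU_3,\ (h+|\xi|)U_3\bigr).
\]
The operator $\mathsf J$ commutes with $\partial_y$, and $\|\mathsf JU\|\le C\tn u$.

\smallskip\noindent\emph{Tangential derivatives.}
For a multi-index $I$, let $v$ be the physical field corresponding to $\partial_y^IU$, and put $\pi=\partial_y^I\varpi$. These fields are piecewise smooth at fixed parameters, and $v\in H^1$. We prove by induction on $|I|$, on shrinking cylinders, that
\begin{equation}\label{eq:tangential}
 \tn v+\|\pi\|\le C_IN .
\end{equation}
Assume this for lower orders, and differentiate the flattened weak equation and \eqref{eq:varpi}. Every commutator contains $\mathsf J$ applied to a lower derivative of $U$, or a lower derivative of $\varpi$. The load is $|p|$ times an integral over $\Sigma_\pm$ with a smooth density, and \eqref{eq:korn2} controls it. Therefore, for compactly supported $\psi$,
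\begin{equation}\label{eq:commuted}
 \Bigl|\int_G\bC e(v):e(\psi)+k\int_D(2e^\circ(v)+\pi I):e(\psi)\Bigr|\le CN\|e(\psi)\| .
\end{equation}
The induction hypothesis also gives $[v]+\sqrt k\|\Div v-\vartheta\pi\|_{L^2(D)}\le CN$. It bounds the average of $\sqrt k\,\pi$ against a fixed bump in $D_\pm$ by $CN$. With $Y(\rho)=\|e(v)\|_{P_\rho}$, (F2) then yields $\|\pi\|_{P_\rho}\le C(Y(\rho)+N)$.

Let $\rho_1<\rho_2$, $d=\rho_2-\rho_1$, and let $\theta$ be small. Take $\chi=1$ on $P_{\rho_1}$, supported in $P_{\rho_1+d/2}$. We claim that there is a test field $\psi$ with $e(\psi)=\chi e(v)+\mathsf B$ and
\begin{equation}\label{eq:Bsmall}
 \|\mathsf B\|\le C\theta Y(\rho_2)+C_\theta d^{-2}N .
\end{equation}
If $\theta d<h$, take $\psi=\chi v$ and use $d^{-1}\le\theta^{-1}hd^{-2}$.

If $\lambda=\theta d\ge h$, take $\psi=\mathcal Q_\chi v$. On a piece of $G$ of lateral size $\lambda$, \eqref{eq:thin} shows that $\nabla v$ is within $C(\lambda/h)\|e(v)\|_{L^2}$ of a constant skew matrix. By Poincar\'e's inequality, the third row of that matrix has $L^2$ norm at most $C\lambda^{-1}\|v_3\|_{L^2}+C(\lambda/h)\|e(v)\|_{L^2}$. Summing over pieces gives
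\[
 h\|\nabla v_3\|_{L^2(G\cap\operatorname{supp}\chi)}\le C\lambda Y(\rho_2)+C\lambda^{-1}N .
\]
In $D$, use Korn's second inequality and $h/d\le\theta$. Now \eqref{eq:cutoff} proves \eqref{eq:Bsmall}.

Insert $\psi$ in \eqref{eq:commuted}. In $D$ we have
\[
 (2e^\circ(v)+\pi I):e(v)\ge2|e^\circ(v)|^2-|\pi|\,|\Div v-\vartheta\pi| .
\]
Using (F1) on $P_{\rho_1}\cap D_\pm$ and choosing $\theta$ small, we obtain
\[
 Y(\rho_1)^2\le\tfrac14Y(\rho_2)^2+Cd^{-4}N^2 .
\]
The standard iteration lemma \cite[Chapter~V, Lemma~3.1]{Gia} gives $Y\le CN$ on a smaller cylinder. With \eqref{eq:korn2}, this proves \eqref{eq:tangential}.

\smallskip\noindent\emph{Pointwise recovery.}
By \eqref{eq:tangential}, all Sobolev norms of the traces on $\Sigma_\pm$ are $O(N/\sqrt k)$. So (F3) gives the estimate in $D$.

In $G$ we use the Sobolev embedding in $y$ and integrate in $\xi$. The norms in \eqref{eq:tangential} give $U'\lesssim Nh^{-1/2}$ and $U_3\lesssim Nh^{-3/2}$. We may instead start from $\xi=0$ and integrate $\partial_\xi U_3=e_{33}(U)$ and $\partial_\xi U_i=2e_{i3}(U)-\partial_{y_i}U_3$. This gives $U\lesssim N/\sqrt k$. Hence
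\[
 U'\lesssim b_1,\qquad U_3\lesssim b_3,\qquad\text{and we note that } hb_3\le Cb_1 .
\]
Let $n=(-\nabla f_--\xi\nabla\mathsf a,1)$. Equilibrium reads $\partial_\xi(\sigma n)=-\sum_i\partial_{y_i}(\mathsf a\sigma e_i)$, and $\sigma n=(k\tau+p_-I)n$ at $\xi=0$. Since $|p|\le N(k+h^3)^{1/2}$, we get $\sigma n\lesssim N\sqrt{k+h}=(k+h)b_1$.

A symmetric matrix $e$ is determined by its in-plane block and by $(\bC e)e_3$. As $n=e_3+O(h)$, \eqref{eq:flat} gives, for small $h$,
\begin{equation}\label{eq:recover}
 e(u)=O\bigl(\sigma n,\ \nabla_yU',\ h\nabla_yU_3,\ hU_3\bigr).
\end{equation}
This proves the bounds for $e(u)$ and $\sigma e_3$. The full gradient is a linear expression in $e(u)$, $\nabla_yU$ and $U_3$, so it is $\lesssim b_3$.

For even $u$, the identity $u_3=\int_0^ze_{33}$ gives $U_3\lesssim hb_1$. For odd $u$, the identity $u'=\int_0^z\partial_zu'$ gives $U'\lesssim hb_3$, and we use \eqref{eq:recover} again.

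Outside $Q_{r_0/3}$, each small patch meets at most one interface. The same induction applies there with componentwise derivatives and ordinary cutoffs. It starts from Korn's inequality anchored on $\partial\Omega$. Dirichlet estimates on the matrix side of the interfaces, and at $\partial\Omega$, finish the proof.
\end{proof}

We also record the sectional balance laws, as in \cite[Section~3]{LZ}. Let $\sigma'$ be the in-plane block of $\sigma$, let $\mathsf T_\pm=\sigma(-\nabla f_\pm,1)$ on $\Sigma_\pm$, and put $\mathsf f=\mathsf T_+-\mathsf T_-$. Integrating $\Div\sigma=0$ in $z$ against $1$ and $z$ gives
\begin{equation}\label{eq:balance}
 \mathsf f=-\sum_{i=1}^2\partial_i\int_{f_-}^{f_+}\sigma e_i\,dz,\qquad
 \mathsf f_3=-\Div'\Div'\int_{f_-}^{f_+}z\sigma'\,dz-\Div'(f_+\mathsf T'_+-f_-\mathsf T'_-).
\end{equation}

\section{From cell energies to the gradient}\label{sec:gradient}

Lemma~\ref{lem:local} leaves the rotations $\nabla R_t$ undetermined, and its bound in $D$ is wasteful when $k$ is small. We remove both defects in terms of the sums
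\[
 \Gamma_m(\lambda)=\sum_t\frac{N_t}{(t+\lambda)^{3/2}(k+t^m)^{1/2}},\qquad m=1,3 .
\]

\subsection{The Dirichlet problem in the inclusions}

\begin{lemma}\label{lem:dirichlet}
Let $u$ solve \eqref{eq:system}. Take $m=3$, or take $m=1$ if $u$ is even. Then $|\nabla u|+|\varpi|\le C\Gamma_m(t)$ on $A_t$, and $|\nabla R_t|\le C\Gamma_m(t)$ for $t\le r_0$.
\end{lemma}

\begin{proof}
Set $R_{2r_0}=0$ and $b_m(2r_0)=N_1$. Comparing $R_t$ and $R_{2t}$ on the overlap of their cells shows that $R_t-R_{2t}$ has gradient at most $C(b_m(t)+b_m(2t))$. Its size on $Q_t$ is at most $t$ times this bound. Summation proves the assertions for $R_t$ and in the matrix.

With the convention $\chi_{s/2}=0$,
\[
 u=(1-\chi_{r_0})u+\sum_{t\le r_0}\phi_t,\qquad
 \phi_t=(\chi_t-\chi_{t/2})(u-R_t)+\chi_t(R_t-R_{2t}).
\]
On $\partial D$, the field $\phi_t$ is supported in $Q_t$ and satisfies $t^{-1}\phi_t\lesssim b_m(t)+b_m(2t)$.

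Solve $\Div\tau=0$ in $D_\pm$ with boundary value $\phi_{t'}$. The solution minimizes the inclusion part of $a$. By (F2), there is a competitor of constant divergence. Hence
\[
 \|\nabla u_{t'}\|_{L^2}+\|\varpi_{t'}\|_{L^2}\le Ct'^{3/2}(b_m(t')+b_m(2t')),
\]
uniformly in $\vartheta$. Apply (F3) on balls of radius $c\max\{t,t'\}$ centered in $A_t$. When $t\ge4t'$, these balls miss the support of $\phi_{t'}$. Thus the piece contributes at most $C\min\{1,t'/t\}^{3/2}(b_m(t')+b_m(2t'))$ on $A_t$. The far piece contributes $CN_1$. Now sum over $t'$.
\end{proof}

\subsection{Scales at which the inclusions control the ligament}

\begin{lemma}[Saturation]\label{lem:inner}
There is $\theta>0$ with the following property. Let $u$ solve \eqref{eq:system}, and let $T$ be a scale with $8s\le T\le\theta r_0$. Suppose that $T\le\theta k$, or that $u$ is odd and $T^3\le\theta k$. Then
\[
 X:=\max_{t\le T}\bigl(b(t)+|\nabla R_t-\nabla R_T|\bigr)\le CX_0,\qquad X_0=(kT^3)^{-1/2}\sum_{t\le T}N_t .
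\]
\end{lemma}

\begin{proof}
Subtract $R_T$. The scales $t\ge T/4$ satisfy the bound directly. We also have $|g|+|p|/k\le CX_0$. By Korn's inequality in $D_\pm\cap Q_{2T}$, the $L^2$ mean of $|\nabla u|+|\varpi|$ there is at most $CX_0$.

Put $\eta(t)=(t/k)^{1/2}$ in the first case and $\eta(t)=(t^3/k)^{1/2}+t^{1/2}$ in the second. By Lemma~\ref{lem:local}, $\nabla u,\varpi\lesssim X$ on each cell. In $G$ we have $\sigma\lesssim X$ in the first case and $\sigma\lesssim(k+t)X$ in the second. The ligament has volume $O(t^4)$ in $A_t^*$, so
\begin{equation}\label{eq:small}
 (kt^3)^{-1/2}\|e(u)\|_{L^2(G\cap A_t^*)}\le C\eta(t)X\quad(t\le T/2),\qquad |\mathsf f|\le Ck\eta(t)X\quad\text{over }A_t .
\end{equation}
The bound for $\mathsf f$ in the first case follows from the first identity in \eqref{eq:balance}. In the second case $\mathsf f'=0$ by parity, and $\mathsf T'_\pm\lesssim kX$. The second identity then gives $|\mathsf f_3|\le C(t^2(k+t)+tk)X$.

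Now collapse the ligament. For $\pm z>0$ in $Q_T$, put $\hat u(x',z)=u(x',z+f_\pm(x'))$, and define $\hat\varpi$ in the same way. The jump $j$ of $\hat u$ across $z=0$ satisfies $|j|+t|\nabla j|\le Ct^2X$ over $A_t$. Let
\[
 J=j(x')\,\zeta\bigl(z/\sqrt{\eps+|x'|^2}\bigr)\mathbf 1_{z>0},
\]
where $\zeta\in C_c^\infty(-1,1)$ and $\zeta(0)=1$. Then $|\nabla J|\le CtX$ on $A_t\setminus\{z=0\}$.

To remove the constants $p_\pm$ and $g_\pm$, solve
\[
 c_\pm=\vartheta\varpi_\pm+g_\pm,\qquad \tfrac43c_\pm+\varpi_\pm+p_\pm/k=0 .
\]
The solution is $O(X_0)$ uniformly in $\vartheta$. Set $v=\hat u-J-c_\pm ze_3\in H^1(Q_T)$ and $\pi=\hat\varpi-\varpi_\pm$. They satisfy
\[
 \Div(2e^\circ(v)+\pi I)=\Div F+k^{-1}\mathsf f\,\delta_{\{z=0\}},\qquad \Div v-\vartheta\pi=F_0
\]
in $Q_T$, with $|F|+|F_0|\le CtX$ on $A_t$.

Restrict the sources to $A_{t'}$ and solve on $\bR^3$ by the Fourier transform. By \eqref{eq:small} and the trace inequality, the gradient and pressure of this solution have $L^2$ norm at most $C\eta(t')t'^{3/2}X$, uniformly in $\vartheta$. The solution is homogeneous in $Q_{t'/2}$ if $t'>s$. By interior estimates, its $L^2$ mean over every $Q_t$ with $t\ge s$ is therefore at most $C\eta(t')X$. The difference between $(v,\pi)$ and the sum of these solutions is homogeneous in $Q_T$. Thus, for $t\le T/2$,
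\[
 t^{-3/2}\bigl(\|\nabla v\|_{L^2(Q_t)}+\|\pi\|_{L^2(Q_t)}\bigr)\le CX_0+C\eta(T)X .
\]
Together with \eqref{eq:small}, this bounds $b(t)$ by $CX_0+C\eta(T)X$. Lemma~\ref{lem:local} in $D$ then gives the same bound for $|\nabla R_t|$. Choose $\theta$ so that $C\eta(T)\le1/2$.
\end{proof}

\begin{prop}[Gradient and stress from energy]\label{prop:sup}
For a solution of \eqref{eq:system}, the following bounds hold in $\Omega$.

\emph{(i)} $|\sigma|\le C\Gamma_1(\ell_1)$ and $|\nabla u|\le C\Gamma_3(\ell_1)$.

\emph{(ii)} If $u$ is even, then $|\nabla u|+|\varpi|\le C\Gamma_1(\ell_1)$.

\emph{(iii)} If $u$ is odd, then $|\nabla u|+|\varpi|\le C\Gamma_3(\ell_3)$ and $|\sigma|\le C\ell_3\Gamma_3(\ell_3)+C\ell_3^{-2}\max_tN_t$.
\end{prop}

\begin{proof}
Let $\ell=\ell_1$ in (i) and (ii), and $\ell=\ell_3$ in (iii). Take the largest $T$ allowed in the corresponding case of Lemma~\ref{lem:inner}. If there is none, then $\ell\asymp s$ and only the next paragraph is needed. Otherwise $T\asymp\ell$.

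On cells with $t\ge c\ell$, Lemma~\ref{lem:dirichlet} bounds $\nabla u$ and $\varpi$. The matrix stress there is at most $Cb_1(t)$. The inclusion stress is at most $Ck\Gamma_3(\ell)+|p|$, where $k\Gamma_3\le C\Gamma_1$, $k\le\ell_3$, and $|p|\le CN_1$.

In $Q_T$, Lemmas~\ref{lem:local} and~\ref{lem:inner} give $|\nabla(u-R_T)|+|\varpi|\le CX_0$. In case (iii) they also give $|\sigma|\le C(k+T)X_0$. Finally $X_0\le C\Gamma_m(\ell)$ for each pair $(m,\ell)$ in the statement, since $k+t^m\le Ck$ for $t\le T$.
\end{proof}

\section{The pressure difference}\label{sec:pressure}

Let $u^0[\phi]$ be the solution of \eqref{eq:system} with $p_\pm=0$ and outer trace $\phi$. We show that its energy decays by a power of the scale. A pressure difference instead puts the same energy into every scale above $\ell_3$.

\subsection{Decay without pressure}

Put $\mathsf N(t)=N(Q_t)+\sqrt k\,t^{3/2}|g|$.

\begin{lemma}\label{lem:decay}
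Suppose that \eqref{eq:system} holds for test fields supported in $Q_T$, where $T\le r_0$. For $2s\le t\le T$, let $\psi_t=\mathcal Q_{\chi_t}(u-R)$, with $R$ given by Lemma~\ref{lem:korn} on $A_t$. Then
\begin{equation}\label{eq:hole}
 \mathsf N(t)^2\le C\Bigl(N(A_t)^2+kt^3|g|^2+\bigl|\textstyle\sum_\pm p_\pm V_\pm(\psi_t)\bigr|\Bigr).
\end{equation}
There is $\alpha\in(0,1/4)$ such that $\mathsf N(t)\le C(t/T)^\alpha\mathsf N(T)$ for $s\le t\le T$ whenever $p_\pm=0$.
\end{lemma}

\begin{proof}
Test with $\psi_t$. By \eqref{eq:cutoff} and Lemma~\ref{lem:korn}, the cutoff error is at most $CN(A_t)^2$. In $D$ we have $\tau:e(u)\ge2|e^\circ(u)|^2-|g||\varpi|$. By (F1) and (F2), the norms of $e(u)$ and $\varpi$ on $Q_t\cap D_\pm$ are controlled by that of $e^\circ(u)$ there and by their own norms on $A_t\cap D_\pm$. This proves \eqref{eq:hole}.

If $p_\pm=0$, hole filling \cite{Wid} gives $N(Q_{t/2})^2\le\theta_0N(Q_t)^2+Ckt^3|g|^2$ with $\theta_0<1$. Iterate this inequality.
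\end{proof}

We also need the volume estimate
\begin{equation}\label{eq:volume}
 |V_\pm(\psi)|\le C\sum_t\omega_t\|e(\psi)\|_{A_t}+C\|\psi\|_{H^{1/2}(\partial\Omega)} .
\end{equation}
To prove it, let $R_t$ be the rigid motion of Lemma~\ref{lem:korn} for $\psi$ on $A_t^*$. After scaling, \eqref{eq:korn2} gives $\|\psi-R_t\|_{L^1(\Sigma_\pm\cap A_t^*)}\le C\omega_t\|e(\psi)\|_{A_t^*}$. This controls $R_t-R_{2t}$ on an annular part of $\Sigma_\pm$, hence in $L^1(\Sigma_\pm\cap Q_t)$. Telescoping, and anchored Korn in the far region, bound $\|\psi\|_{L^1(\partial D)}$ by the right side of \eqref{eq:volume}.

Combining \eqref{eq:coercive}, Lemma~\ref{lem:decay} and \eqref{eq:volume}, we obtain for $u=u^0[\phi]$ that
\begin{equation}\label{eq:u0}
 N_t\le Ct^\alpha\|\phi\|_{C^2},\qquad |V_\pm(u)|\le C\|\phi\|_{C^2}.
\end{equation}

\subsection{The response to pressure}

Let $W=V_+/|D_+|-V_-/|D_-|$. Let $u^1\in H^1_0(\Omega)$ solve $a(u^1,\psi)=-W(\psi)$, and put $\mathcal C=a(u^1,u^1)$.

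\begin{prop}\label{prop:pressure}
Every solution of \eqref{eq:system} in $H^1_0(\Omega)$ satisfies
\begin{equation}\label{eq:u1}
 N_t\le C|p|\min\{1,t/\ell_3\}^\alpha .
\end{equation}
If $\ell_3$ is sufficiently small, then $\mathcal C\asymp\log(1/\ell_3)$ and
\begin{equation}\label{eq:u1lower}
 \|e(u^1)\|_{L^\infty(G)}\ge c\ell_3^{-2},\qquad \|\nabla u^1\|_{L^\infty(G)}\ge c\ell_3^{-3}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Upper bound.} Take $|p|=1$. Let $F$ be a symmetric tensor supported in $A_t$ with $\|F\|_\Omega=1$. Let $Z_F\in H^1_0$ solve $a(Z_F,\psi)=\int_MF:e(\psi)+k\int_DF:e(\psi)$. By \eqref{eq:coercive} and (F2), its global norms are bounded. Lemma~\ref{lem:decay} gives $\|e(Z_F)\|_{A_{t'}}\le C(t'/t)^\alpha$ for $t'\le t$. By the symmetry of $a$, the bound $C(t/t')^\alpha$ holds for $t'\ge t$. Duality and \eqref{eq:volume} now give
\[
 \|e(u)\|_{A_t}=\sup_F|a(Z_F,u)|\le C\sum_{t'}\omega_{t'}\min\{t/t',t'/t\}^\alpha\le C\min\{1,t/\ell_3\}^\alpha,
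\]
since $\omega_t\le C\min\{1,t/\ell_3\}^{3/2}$. By \eqref{eq:volume} again, $|V_\pm(u)|\le C\log(2+1/\ell_3)$. Hence $\sqrt k|g|\le C$.

It remains to bound $\varpi$. Let $m_t$ be its mean over $A_t\cap D_+$. Applying (F2) to pairs of adjacent cells gives
\[
 \sqrt k|m_t-m_1|\le C\sum_{t'\ge t}t'^{-3/2}\|e(u)\|_{A_{t'}}\le Ct^{-3/2}\min\{1,t/\ell_3\}^\alpha .
\]
Since $\varpi$ has mean zero on $D_+$, we get $\sqrt k|m_1|\le C$. The same argument applies in $D_-$. One more use of (F2) proves \eqref{eq:u1}. Also $\mathcal C=-W(u^1)\le C\log(2+1/\ell_3)$.

\smallskip\noindent\emph{Lower bounds.}
For $4s\le t\le r_0$, test the equation of $u^1$ with $\psi=\mathcal Q_\chi e_3$, where $\chi=\chi_t-\chi_{t/2}$. Then $W(\psi)\le-ct^2$. Moreover $|e(\psi)|\le C$ in $G$ and $|e(\psi)|\le C/t$ in $D$. Thus
\[
 c\le\|e(u^1)\|_{L^2(G\cap A_t^*)}+C(k/t^3)^{1/2}N_t .
\]
For a fixed large $L$, it follows that $\|e(u^1)\|_{L^2(G\cap A_t^*)}\ge c$ whenever $L\ell_3\le t\le r_0$. Summing the squares gives $\mathcal C\ge c\log(1/\ell_3)$. Taking $t\asymp L\ell_3$ gives the first bound in \eqref{eq:u1lower}.

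Finally apply \eqref{eq:hole} at a scale $T\asymp L'\ell_3$. The left side is at least $c\log(L'/L)-C$. The first two terms on the right are bounded. So for a fixed large $L'$ we have $|W(\psi_T)|\ge1$. The rigid motion in $\psi_T$ is determined by the trace on $\Sigma_+$, and therefore $|W(\psi_T)|\le CT^3\|\nabla u^1\|_{L^\infty(G)}$.
\end{proof}

Write $M_0$ for the matrix at $\eps=0$. It is connected. A solution of the Lam\'e system in a connected part of $M_0$ adjacent to $\partial\Omega$ vanishes if its displacement and traction vanish on $\partial\Omega$. Indeed, its extension by zero is a solution, and hence is analytic.

\begin{lemma}[Prescribing both volumes]\label{lem:volumes}
If $\ell_3$ is sufficiently small, then for any $v_\pm\in\bR$ there is $\phi$ with $V_\pm(u^0[\phi])=v_\pm$ and $\|\phi\|_{C^2}\le C(|v_+|+|v_-|)$.
\end{lemma}

\begin{proof}
Otherwise there are parameters with $\ell_3\to0$ and unit vectors $(p_+,p_-)$ such that the functional $\phi\mapsto\sum p_\pm V_\pm(u^0[\phi])$ tends to zero in norm. Let $Z\in H^1_0$ solve \eqref{eq:system} with these $p_\pm$. Since $a(Z,u^0[\phi])=0$, Green's formula identifies this functional with the outer traction of $Z$.

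By \eqref{eq:u1} and Lemma~\ref{lem:local}, a subsequence of the $Z$ converges in the matrix, locally away from the origin. Also $k\tau\to0$ in $L^2$ away from the origin. The limit solves the Lam\'e system in $M_0$ and has zero Cauchy data on $\partial\Omega$, so it vanishes. But its traction on $\partial D^0_\pm$ is $(\lim p_\pm)n$. This is a contradiction.
\end{proof}

\subsection{Determination of the pressure}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u$ be the transmission solution with $\|\varphi\|_{C^2}\le1$. A lift supported near $\partial\Omega$ bounds its energy, so $N(\Omega)\le C$. Testing \eqref{eq:system} with fixed fields that change the volume of only one inclusion gives $|p|\le C$.

Write $p_\pm=3K\gamma\pm P/|D_\pm|$, so that $|\gamma|+|P|\le C$. For $\psi\in H^1_0$, the identity field $x$ satisfies $a(x,\psi)=-3K(V_++V_-)(\psi)$. Hence
\begin{equation}\label{eq:split}
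 u=\gamma x+u^0[\varphi-\gamma x]+Pu^1 .
\end{equation}
The stress of $u$ is $3K\gamma I$ plus the stresses of the last two terms.

Put $c_D=|D_+|^{-1}+|D_-|^{-1}$. The relations $p_\pm=K_1g_\pm$ give $W(u)=c_DP/K_1$. Since $W(x)=0$ and $W(u^1)=-\mathcal C$,
\[
 P\,(\mathcal C+c_D/K_1)=W(u^0[\varphi-\gamma x]).
\]
The right side is bounded by \eqref{eq:u0}. Proposition~\ref{prop:pressure} therefore gives
\begin{equation}\label{eq:P}
 |P|\le C\Pi .
\end{equation}
When $\ell_3$ is not small, this follows from $|P|\le C\min\{1,K_1\}$.

By \eqref{eq:u0} and \eqref{eq:u1}, the last two terms of \eqref{eq:split} satisfy
\[
 N_t\le C\bigl(t^\alpha+\Pi\min\{1,t/\ell_3\}^\alpha\bigr)\le C\,\Xi\,(t/\ell_1)^\alpha .
\]
For $t\ge s$ we have $k+t\ge c(t+\ell_1)$ and $k+t^3\ge c\ell_3^3$. So Proposition~\ref{prop:sup}(i) proves \eqref{eq:upper}. It follows that
\[
 \eps\mathcal S+\eps^{3/2}\mathcal G\le C\eps^{\alpha/2}+C\Pi(\sqrt\eps/\ell_3)^\alpha .
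\]
Now $\Pi|\log\eps|\le C(1+\log(\ell_3/\sqrt\eps))$ and $\Pi\le\kv$. These inequalities prove \eqref{eq:universal} and the necessity in (iii).

For the lower bounds, let $\ell_3$ be small and put $P=(\mathcal C+c_D/K_1)^{-1}\asymp\Pi$. By Lemma~\ref{lem:volumes}, choose $\phi$ with
\[
 W(u^0[\phi])=1,\qquad (V_++V_-)(u^0[\phi])=-P(V_++V_-)(u^1).
\]
The last quantity is $O(P\mathcal C)=O(1)$, so $\|\phi\|_{C^2}\le C$. The field $u=u^0[\phi]+Pu^1$ has $(V_++V_-)(u)=0$ and $W(u)=c_DP/K_1$. These two identities say that $K_1g_\pm=\pm P/|D_\pm|$. Thus $u$ solves the transmission problem.

Let $\mathcal S^0$ and $\mathcal G^0$ be the analogues of $\mathcal S$ and $\mathcal G$ for $u^0$. By \eqref{eq:u1lower},
\begin{equation}\label{eq:lowerP}
 \mathcal S\ge c\Pi\ell_3^{-2}-C\mathcal S^0,\qquad \mathcal G\ge c\Pi\ell_3^{-3}-C\mathcal G^0 .
\end{equation}
Proposition~\ref{prop:sup}(i) and \eqref{eq:u0} give $\eps\mathcal S^0+\eps^{3/2}\mathcal G^0\le C\eps^{\alpha/2}$. In the range of (ii), $\ell_1\asymp\ell_3\asymp\sqrt\eps$ and $\eps^{\alpha/2}=o(\Pi)$. This proves (ii), which implies the sufficiency in (iii).
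\end{proof}

\section{Membrane and bending decay for reflected inclusions}\label{sec:decay}

From now on the geometry is reflected, so $\delta=\eps+\kappa|x'|^2+O(|x'|^3)$ with $\kappa>0$. We replace $\alpha$ in \eqref{eq:u0} by the sharp exponent above the scale $\ell_m$.

The two parities are treated together. For even solutions take $m=1$, $y=u'(x',0)$, and let $\mathcal D$ be the planar symmetric gradient $e'$. For odd solutions take $m=3$, $y=u_3(x',0)$, and $\mathcal D=\nabla'^2$. Put
\[
 q=q_*+(m-1)/2 .
\]

\subsection{The contact operators}

Let $\bC_{\rm ps}$ be the plane stress tensor of the matrix, which is a positive multiple of $E\mapsto(1-\nu)E+\nu(\operatorname{tr}E)I$. Let $B_t$ be the planar disk of radius $t$. Define
\[
 \mathcal Ly=\mathcal D^*\bigl(|x'|^{2m}\bC_{\rm ps}\mathcal Dy\bigr),\qquad
 \langle y\rangle_E^2=\int_E|x'|^{2m}\bC_{\rm ps}\mathcal Dy:\mathcal Dy .
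\]
We call the elements of $\ker\mathcal D$ rigid. Korn's or Poincar\'e's inequality on successive dyadic annuli gives
\begin{equation}\label{eq:hardy}
 \bigl\||x'|^{(m-1)/2}\phi\bigr\|_{L^2(B_T)}\le C\langle\phi\rangle_{B_T}
\end{equation}
for $\phi$ with zero Dirichlet data on $\partial B_T$.

Functions that vanish near the origin are dense in the energy space. To see this, first make a function rigid near $0$ by a cutoff. Then cut off the rigid function at radius $t$, which costs energy $O(t^{m+1})$. So a finite-energy solution in a punctured disk is the variational solution for its boundary data.

We quote the indicial roots from \cite[Lemma~5.1 and Proposition~6.4]{LZ}. In angular order $l$, the equation $\mathcal Ly=0$ is an Euler system. Its modes have degree $Q-(m+1)/2$, with logarithms only at repeated roots, where
\begin{align*}
 Q^4-2(l^2+3-\nu)Q^2+l^4+(6\nu-2)l^2+8-8\nu&=0&&(m=1),\\
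 Q^4-2(l^2+7-3\nu)Q^2+l^4+(22-30\nu)l^2+40-24\nu&=0&&(m=3).
\end{align*}
For $m=1$ the roots are real and simple, since $Q^2=l^2+3-\nu\pm\sqrt{8(1-\nu)l^2+(1+\nu)^2}$. The least positive nonrigid root is $q_*\le\sqrt{8/5}$. It belongs to the radial component of order zero or to order two. For $m=3$, every nonrigid mode with $\operatorname{Re}Q>0$ has $\operatorname{Re}Q>1+q_*$.

\begin{lemma}\label{lem:model}
A finite-energy solution of $\mathcal Ly=0$ in $B_T\setminus\{0\}$ satisfies $\langle y\rangle_{B_t}\le C(t/T)^q\langle y\rangle_{B_T}$ for $t\le T$.
\end{lemma}

\begin{proof}
Different angular orders are orthogonal in energy. In each fixed order the assertion follows from the roots above, since a nonrigid mode has finite energy only if $\operatorname{Re}Q>0$.

Suppose that $y$ contains only orders $l\ge l_0\ge2$. Test with a radial cutoff of $y$. On the annulus, $y$ is orthogonal to the rigid functions, so Korn's inequality and the angular Poincar\'e inequality bound the cutoff error. This gives $\langle y\rangle_{B_{T/2}}^2\le Cl_0^{-1}\langle y\rangle_{B_T}^2$. For large $l_0$, iteration yields decay with exponent $3>q$.
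\end{proof}

\subsection{The reduced equation and the sharp decay}

Put $\eta(t)=t+(\ell_m/t)^{1/2}$ and $A_t'=B_t\setminus B_{t/2}$.

\begin{lemma}\label{lem:reduced}
Let $u$ be an even or odd solution with $p_\pm=0$, and let $4\ell_m\le t\le r_0$. Then $|\mathcal Ly|\le C\eta(t)t^{(m-3)/2}N_t$ on $A_t'$. Moreover,
\[
 \langle y\rangle_{A'_t}\le CN_t,\qquad \|e(u)\|_{L^2(G\cap A_t)}\le C\langle y\rangle_{A_t'}+CtN_t .
\]
\end{lemma}

\begin{proof}
Put $S=N_t/t^2$, $v=u'(x',0)$ and $w=u_3(x',0)$. All remainders below are meant in the sense of $\lesssim$. Lemma~\ref{lem:local} gives $e(u)=O(S)$ and $\sigma e_3=O(tS)$.

Integrating $e_{33}$ in $z$ gives $u_3=w+O(t^2S)$. A physical lateral derivative differs from one at fixed relative height by $O(t)\partial_z$. Hence $\nabla'u_3=\nabla'w+O(tS)$, and so $\partial_zu'=-\nabla'w+O(tS)$. A second integration gives $u'=v-z\nabla'w+O(t^3S)$, where the remainder has $z$-derivative $O(tS)$. Therefore
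\[
 e'(u')=e'(v)-z\nabla'^2w+O(t^2S),\qquad \sigma'=\bC_{\rm ps}\bigl(e'(v)-z\nabla'^2w\bigr)+O(tS).
\]
One of $v$ and $w$ vanishes by parity. This proves the two norm estimates. It also gives
\[
 \int\sigma'dz=\delta\,\bC_{\rm ps}e'(v)+O(t^3S),\qquad
 \int z\sigma'dz=-\frac{\delta^3}{12}\bC_{\rm ps}\nabla'^2w+O(t^5S).
\]
Insert these formulas in \eqref{eq:balance}. The face tractions satisfy $\mathsf T_\pm\lesssim kb(t)=(k/t^m)^{1/2}t^{(m-3)/2}N_t$. Replacing $\delta$ by $\kappa|x'|^2$ makes a relative error $O(t+\eps/t^2)$. Both contributions are within the stated bound.
\end{proof}

\begin{prop}[Decay at the endpoint]\label{prop:endpoint}
Let $u=u^0[\phi]$ be even or odd, with $\|\phi\|_{C^2}\le1$. For every sufficiently small scale $r$, and every scale $t$ with $\ell_m\le t\le r$,
\[
 \mathsf N(t)\le Ct^q\bigl(r^{-q}\mathsf N(r)+C_r\Theta\bigr).
\]
Here $\Theta=\sqrt k$ for $m=1$ and $\Theta=1$ for $m=3$. The constant $C$ is independent of $r$.
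\end{prop}

\begin{proof}
Let $\lambda$ be the first scale above $8\ell_m$, and let $L$ be a large power of two. If $r\le L\lambda$, the assertion follows from the monotonicity of $\mathsf N$. Otherwise put $X=\max_{L\lambda\le t\le r}t^{-q}\mathsf N(t)$. Let $L\lambda\le t\le r/2$. We use $N_{t'}\le C\mathsf N(2t')$ throughout.

\smallskip\noindent\emph{The ligament.}
Set $\tilde y=(1-\chi_\lambda)(y-\varrho)$, where $\varrho$ is the rigid function given by $R_\lambda$. The bound for $\mathcal Ly$ in Lemma~\ref{lem:reduced} holds for $\mathcal L\tilde y$ on every $A'_{t'}$ with $\lambda\le t'\le r/2$. At $t'=\lambda$ this follows from Lemma~\ref{lem:local}, since $\eta(\lambda)\ge c$.

Solve with zero data on $\partial B_{r/2}$ and with the source restricted to $A'_{t'}$. By \eqref{eq:hardy}, this solution has energy norm at most $C\eta(t')N_{t'}$. It is homogeneous in $B_{t'/2}$. Apply Lemma~\ref{lem:model} to each such solution and to the homogeneous remainder. With Lemma~\ref{lem:reduced} we get
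\begin{equation}\label{eq:lig}
 \|e(u)\|_{L^2(G\cap A_t)}\le C(t/r)^q\mathsf N(r)+C\sum_{\lambda\le t'\le r/2}\min\{1,t/t'\}^q\,\eta(t')\mathsf N(2t').
\end{equation}

\smallskip\noindent\emph{The inclusions.}
By \eqref{eq:u0} and Lemma~\ref{lem:dirichlet}, the quantity $N(D\cap A_t)+\sqrt k\,t^{3/2}|g|$ is at most
\begin{equation}\label{eq:inc}
 C_r\sqrt k\,t^{3/2}+C\sum_{t'\le r/2}\min\{1,t/t'\}^{3/2}\min\{1,\ell_m/t'\}^{m/2}\,\mathsf N(2t').
\end{equation}
We have $\sqrt k\,t^{3/2}\le\Theta t^q$. For $m=1$ this holds because $q<3/2$. For $m=3$ it holds because $k\le t^3$ and $q<3$.

\smallskip\noindent\emph{Absorption.}
By \eqref{eq:hole}, $\mathsf N(t)$ is bounded by a constant times the sum of \eqref{eq:lig} and \eqref{eq:inc}. For $t'\le t$, Lemma~\ref{lem:decay} gives $\mathsf N(2t')\le C(t'/t)^\alpha Xt^q$. These terms contribute at most $C(r+L^{-\alpha})Xt^q$.

For $t'>t$, use $\mathsf N(2t')\le CXt'^q$. In \eqref{eq:lig} we have $\sum_{t'>t}\eta(t')\le C(r+L^{-1/2})$. In \eqref{eq:inc} the sum is geometric, because $q-(3+m)/2=q_*-2<0$, and it is at most $CL^{-1/2}Xt^q$. Hence
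\[
 X\le Cr^{-q}\mathsf N(r)+C_r\Theta+C(r+L^{-\alpha})X .
\]
Take $r$ small and fix $L$ large to absorb the last term. Monotonicity covers $\ell_m\le t<L\lambda$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:law}]
Split $u^0[\phi]$ into its even and odd parts. Fix $r$ in Proposition~\ref{prop:endpoint}, and use Lemma~\ref{lem:decay} below $\ell_m$. This gives
\[
 N_t\le C\max\{t,\ell_m\}^q\min\{1,t/\ell_m\}^\alpha .
\]
Hence $\Gamma_m(\ell_m)\le C\ell_m^{q_*-2}$. Since $\ell_3\ge\ell_1$, Proposition~\ref{prop:sup} yields
\begin{equation}\label{eq:S0}
 \mathcal S^0+\mathcal G^0\le C\ell_1^{q_*-2}\asymp(\eps+k^2)^{-\beta_\nu}.
\end{equation}
The field $u^1$ is odd, and \eqref{eq:u1} gives $\Gamma_3(\ell_3)\le C\ell_3^{-3}$ for it. By Proposition~\ref{prop:sup}(iii), its gradient is $O(\ell_3^{-3})$ and its stress is $O(\ell_3^{-2})$. Now use \eqref{eq:split} and \eqref{eq:P}.
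\end{proof}

\section{Loads attaining the membrane rate}\label{sec:lower}

It remains to excite the leading membrane mode for every bulk modulus. We do this with a load that changes neither volume, so that no mean pressure arises. In this section $m=1$ and $q=q_*$.

\begin{prop}\label{prop:lower}
There is a smooth even $\phi$ such that $V_\pm(u^0[\phi])\to0$ as $\ell_1\to0$, uniformly in $K_1$, and
\[
 \|e(u^0[\phi])\|_{L^\infty(G)}\ge c\,\ell_1^{q-2}
\]
for all sufficiently small $\ell_1$.
\end{prop}

\begin{proof}
\emph{The amplitude.}
Let $Y$ be a real mode of $\mathcal L$ with root $q$. The Wronskian form is nondegenerate on the solutions in its angular class. By scaling, it pairs the root $q$ only with the root $-q$. So there is a mode $Y^*$ of degree $-1-q$ in this class such that
\[
 \mathcal A_t(v)=\int v\cdot\mathcal L\bigl((1-\chi_t)Y^*\bigr)\,dx'
\]
satisfies $\mathcal A_t(Y)=1$ for all $t$. The integrand is supported in $A_t'$. By angular orthogonality, $\mathcal A_t$ vanishes on planar rigid motions. For an even field $u$, write $\mathcal A_t(u)=\mathcal A_t(u'(\cdot,0))$. Korn's inequality on $A_t'$ gives
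\begin{equation}\label{eq:amp1}
 |\mathcal A_t(u)|\le Ct^{2-q}\|e(u)\|_{L^\infty(G\cap A_t)} .
\end{equation}
For even solutions with $p_\pm=0$ and $t\ge4\ell_1$, integration by parts and Lemma~\ref{lem:reduced} give
\begin{equation}\label{eq:amp2}
 |\mathcal A_t(u)-\mathcal A_{2t}(u)|=\Bigl|\int\mathcal Ly\cdot(\chi_{2t}-\chi_t)Y^*\Bigr|\le C\eta(t)t^{-q}(N_t+N_{2t}).
\end{equation}

\smallskip\noindent\emph{The contact problem.}
Consider fields in $H^1_{\rm loc}(\overline{M_0}\setminus\{0\})$ with strain in $L^2(M_0)$. Those that vanish near the origin are dense. Indeed, Lemma~\ref{lem:korn} and \eqref{eq:cutoff} allow us to make a field rigid near $0$, and cutting off a rigid motion at radius $t$ costs energy $O(t^2)$. So there is a unique finite-energy solution $u_*[\phi]$ with traction-free faces and outer trace $\phi$.

By \eqref{eq:u0} and Lemma~\ref{lem:local}, $u^0[\phi]$ converges to $u_*[\phi]$ as $\ell_1\to0$, smoothly in the matrix away from the origin and $\partial\Omega$. Uniqueness of the limit makes the convergence uniform in $K_1$. Also
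\[
 (V_++V_-)(u^0[\phi])\longrightarrow V_*[\phi]:=\int_{\partial\Omega}\phi\cdot n-\int_{M_0}\Div u_*[\phi].
\]
Lemmas~\ref{lem:local} and~\ref{lem:reduced} hold for traction-free solutions in the contact neck, with $\eps=k=0$ and $D$ omitted. Their proofs are unchanged.

\smallskip\noindent\emph{A local solution with nonzero amplitude.}
For a small $r=2^{-j}r_0$, let $U_r$ minimize the energy in $M_0\cap Q_{16r}$ with value $(Y,0)$ on $|x'|=16r$. It is even. Comparison with $(Y(x'),0)$ gives $\|e(U_r)\|_{L^2}\le Cr^q$.

Put $v_r(x')=r^{1-q}U_r'(rx',0)$. By Lemma~\ref{lem:korn}, the correspondingly rescaled thickness averages of $U_r'$ are bounded in $H^1(B_{16}\setminus B_8)$, and they equal $Y$ on $\partial B_{16}$. By the expansion in Lemma~\ref{lem:reduced}, they differ from $v_r$ by $o(1)$ on compact subsets of $B_{16}\setminus\{0\}$. That lemma also shows that each subsequential limit of $v_r$ is a finite-energy solution of $\mathcal Lv=0$. Its boundary value is $Y$, so it equals $Y$. Hence $\mathcal A_r(U_r)\to1$ as $r\to0$.

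\smallskip\noindent\emph{Approximation with zero volume change.}
We claim that $e(U_r)$ lies in the closure in $L^2(M_0\cap Q_{8r})$ of
\[
 \{e(u_*[\phi]):\ \phi\text{ smooth},\ V_*[\phi]=0\}.
\]
We use the usual duality argument for Runge approximation. Let a symmetric $F\in L^2(M_0\cap Q_{8r})$ annihilate this set, and extend it by zero. Then $\int F:e(u_*[\phi])=c_*V_*[\phi]$ for some constant $c_*$ and all smooth $\phi$. Let $Z$ have zero outer trace and solve
\[
 \int_{M_0}\bigl(\bC e(Z)-F-c_*I\bigr):e(\psi)=0
\]
for all finite-energy $\psi$ with zero outer trace. Pairing this stress with $e(u_*[\phi])$ gives $-c_*\int_{\partial\Omega}\phi\cdot n$. Hence $\bC e(Z)n=0$ on $\partial\Omega$.

By unique continuation, $Z=0$ in $M_0\setminus Q_{8r}$. The condition on the cavity faces then forces $c_*=0$. Testing with a cutoff of $U_r$ gives $\int F:e(U_r)=\int\bC e(Z):e(U_r)$. This is zero, because $Z$ is an admissible variation of $U_r$. The claim follows.

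By Lemma~\ref{lem:local}, $\mathcal A_r$ is continuous on even solutions in this norm. Taking even parts, we obtain for each small $r$ a smooth even $\phi$ with
\[
 V_*[\phi]=0,\qquad \mathcal A_r(u_*[\phi])\ge\tfrac34,\qquad \|e(u_*[\phi])\|_{L^2(M_0\cap Q_{8r})}\le Cr^q .
\]
The constant $C$ is independent of $r$.

\smallskip\noindent\emph{Propagation to the scale $\ell_1$.}
Let $u=u^0[\phi]$ and let $\ell_1\to0$ with $r$ fixed. By \eqref{eq:u0} and dominated convergence, $\sqrt k\,\Gamma_1(8r)\to0$. Lemma~\ref{lem:dirichlet} and \eqref{eq:hole} then give $\limsup\mathsf N(8r)\le Cr^q$.

By Proposition~\ref{prop:endpoint}, once $\ell_1$ is small we have $N_t\le Ct^q$ for $\ell_1\le t\le4r$, with $C$ independent of $r$. Summing \eqref{eq:amp2} gives
\[
 \mathcal A_t(u)\ge\tfrac12-Cr-C(\ell_1/t)^{1/2}\qquad(4\ell_1\le t\le r).
\]
Fix $r$ small, and take $t$ comparable to a large fixed multiple of $\ell_1$. Then $\mathcal A_t(u)\ge1/4$, and \eqref{eq:amp1} proves the strain bound. Finally $V_+(u)=V_-(u)$ by parity, and their sum tends to $V_*[\phi]=0$.
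\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:law}]
Suppose first that $\ell_1$ is bounded below. Then the right sides of \eqref{eq:law} are bounded. The load $\varphi=x$ has unit tangential strain on $\partial\Omega$, so $\mathcal S,\mathcal G\ge c$.

Now let $\ell_1$, and hence $\ell_3$, be small. Take $\phi$ from Proposition~\ref{prop:lower}. By Lemma~\ref{lem:volumes}, there is $\phi'$ with $\|\phi'\|_{C^2}=o(1)$ and $V_\pm(u^0[\phi+\phi'])=0$. For this field $p_\pm=K_1g_\pm=0$, so it solves the transmission problem. By \eqref{eq:S0}, the correction changes the strain by $o(\ell_1^{q_*-2})$. Thus
\[
 \min\{\mathcal S,\mathcal G\}\ge c\,\ell_1^{q_*-2}.
\]
On the other hand, \eqref{eq:lowerP} and \eqref{eq:S0} give
\[
 \mathcal S\ge c\Pi\ell_3^{-2}-C\ell_1^{q_*-2},\qquad \mathcal G\ge c\Pi\ell_3^{-3}-C\ell_1^{q_*-2}.
\]
Adding a large multiple of the preceding inequality proves the lower bounds in \eqref{eq:law}.
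\end{proof}

\end{document}
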